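\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ovn}{\overline{N}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\var}{\operatorname{var}}

\begin{document}
\begin{center}
{\large\bf Sharp Localization for Linear Stochastic Evolutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Linear stochastic evolutions are lattice growth models which include the number of open paths in oriented percolation, directed polymers, and the binary contact path process. We prove that, on the event of survival, slow growth is equivalent to a positive time average of the replica overlap. This holds in every dimension, for integrable coefficients of finite range, with no condition on their covariances. Except for voter models, the normalized population either is bounded in $L^p$ for some $p>1$ or has exponentially decaying fractional moments. For long-range directed polymers, we find the moment exponent of the jumps under which this dichotomy persists. Below that exponent we construct polymers with strong disorder at a positive $L^2$-critical point, which disproves a prediction of S.~Junk and H.~Lacoin.
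\end{abstract}

{\small\noindent AMS subject classification: Primary 60K35; secondary 60K37, 82B26.\\
Key words and phrases: linear stochastic evolutions, replica overlap, sharp phase transition.

\tableofcontents}

\section{Introduction}
The symbol $|\cdot|$ denotes the $\ell^1$-norm, both on $\rd$ and for functions on $\zd$. The inner product of $\ell^2$ is $\lan\cdot,\cdot\ran$, and $*$ is convolution. Expectations are written $P[X]$, or $P[X:D]$ when restricted to an event $D$. The letters $c,C$ stand for positive non-random constants, which may depend on the model and change from line to line.

\subsection{The oriented bond percolation (OBP)}
We begin with an example. Let the bonds from $(t-1,x)$ to $(t,y)$, where $t\ge1$ and $x,y\in\zd$ are neighbors, be open independently with probability $p\in(0,1)$. Let $N_{t,y}$ count the open paths from $(0,0)$ to $(t,y)$. The martingale $|\ovn_t|=(2dp)^{-t}|N_t|$ has an a.s. limit $|\ovn_\infty|$. The concentration of the endpoints of the paths is measured by
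\begin{equation}\label{rho}
\rho_t(x)=\frac{N_{t,x}}{|N_t|},\qquad \rho_t^*=\max_x\rho_t(x),\qquad \cR_t=\sum_x\rho_t(x)^2,
\end{equation}
all set to zero if $|N_t|=0$. The last quantity is the {\it replica overlap}. By {\it survival} we mean the event that $|N_t|>0$ for all $t$. For OBP, our results give the following.

\begin{theorem}\label{T:OBP}
\begin{description}
\item[a)] If $P(|\ovn_\infty|=0)=1$, there is $c>0$ such that, a.s. on survival,
\[
\limsup_{t\to\infty}\frac1t\ln|\ovn_t|\le-c\quad\text{and}\quad \liminf_{t\to\infty}\frac1t\sum_{s<t}\cR_s\ge c .
\]
\item[b)] The set of $p\in(0,1)$ for which $P(|\ovn_\infty|=0)=1$ is open.
\end{description}
\end{theorem}

Thus the thresholds in $p$ for the vanishing of $|\ovn_\infty|$ and for exponential decay coincide. If their common value lies in $(0,1)$, then $P(|\ovn_\infty|>0)>0$ at that value. Both questions were raised by H.~Lacoin \cite{Lac}. The proof applies equally to his spread-out models.

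\subsection{The linear stochastic evolution}
The setting is that of N.~Yoshida \cite{Yo1,Yo2}, with the moment assumption reduced to integrability. Let $A_t=(A_{t,x,y})_{x,y\in\zd}$, $t\ge1$, be i.i.d. random matrices with non-negative entries, such that:
\begin{align}
&\text{$A_1$ is not a.s. constant, and $a_y:=P[A_{1,0,y}]<\infty$ for all $y$;}\label{A1}\\
&\text{the columns of $A_1$ are independent;}\label{A2}\\
&\text{$(A_{1,x+z,y+z})_{x,y}$ has the law of $A_1$ for each $z\in\zd$;}\label{A3}\\
&\text{the vectors $y-y'$ with $a_ya_{y'}>0$ span $\rd$;}\label{irr}\\
&\text{$a_y=0$ for $|y|>r_A$, where $r_A<\infty$.}\label{range}
\end{align}
The {\it linear stochastic evolution} is the sequence of row vectors
\[
N_t=\delta_0A_1\cdots A_t,\qquad \ovn_t=|a|^{-t}N_t .
\]
We keep the definitions (\ref{rho}). Oriented site and bond percolation and the binary contact path process are examples; see \cite[Section 1.2]{Yo2}. Three classes have a special role below.

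\begin{itemize}
\item {\bf Directed polymers:} $A_{t,x,y}=\eta_{t,y}a_{y-x}$, where the $\eta_{t,y}\ge0$ are i.i.d. with mean one. In the classical case $\eta_{t,y}$ is proportional to $\exp(\beta\omega_{t,y})$.
\item {\bf Smoothing processes:} every column of $A_1$ has sum $|a|$ a.s.
\item {\bf Voter models:} smoothing processes with a.s. exactly one non-zero entry in each column.
\end{itemize}

\subsection{The regular and slow growth phases}\label{s:phases}
The martingale $|\ovn_t|$, with filtration $\cF_t=\sigma(A_1,\dots,A_t)$, converges a.s. to a limit $|\ovn_\infty|$. By linearity, $P[|\ovn_\infty|\,|\,\cF_t]=|\ovn_t|\,P[|\ovn_\infty|]$. Letting $t\to\infty$ shows that $P[|\ovn_\infty|]$ is $1$ ({\it regular growth}) or $0$ ({\it slow growth}). For polymers these phases are called weak and strong disorder.

In \cite[Theorems 1.4.1--1.4.3]{Yo2}, Yoshida assumes finite third moments and that, for some $\gamma>1$,
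\begin{equation}\label{cov}
\sum_yP[(\mu A_1)_y^2]\ge\gamma\sum_y(\mu*a)_y^2\quad\text{for all summable $\mu\ge0$.}
\end{equation}
He proves that, on survival, slow growth is equivalent to $\sum_t\cR_t=\infty$. He improves this to $\limsup_t\cR_t\ge c$ if $d\le2$, if $\gamma$ exceeds the inverse of the meeting probability of two random walks, or for a class of polymers.

More is now known for classical polymers. Exponential decay of $|\ovn_t|$ implies a positive time average of $\cR_t$ \cite{CSY}, as well as finer forms of localization \cite{BC}. Junk and Lacoin \cite{JL1,JL3} proved that strong disorder implies exponential decay provided that $\omega$ has all exponential moments, the jumps have a moment of positive order, and $\beta$ exceeds the $L^2$-critical point $\beta_2$. For the simple random walk in $d\ge3$ the last condition is automatic, since the strong disorder threshold $\beta_c$ is larger than $\beta_2$ \cite{BT,BS1,BS2}. For general walks the case $\beta=\beta_2$ is left open in \cite{JL3}. Boundedness in $L^p$ in weak disorder is proved in \cite{Jun,JL2}.

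\subsection{The results}
Our main result assumes only (\ref{A1})--(\ref{range}).

\begin{theorem}\label{T:loc}
\begin{description}
\item[a)] In the regular growth phase, $\lim_{t\to\infty}\cR_t=0$ a.s.
\item[b)] In the slow growth phase, there is $c>0$ such that
\[
\{\text{\rm survival}\}=\Big\{\liminf_{t\to\infty}\frac1t\sum_{s<t}\cR_s\ge c\Big\}\quad\text{a.s.}
\]
Moreover, a.s., $|\ovn_t|\le e^{-ct}$ for all large $t$.
\end{description}
\end{theorem}

Part b) removes all the additional hypotheses of \cite{Yo2}, and replaces localization at infinitely many times by localization at a positive fraction of times. It rests on the following dichotomy.

\begin{theorem}\label{T:gr}
Suppose that the evolution is not a voter model.
\begin{description}
\item[a)] Regular growth holds if and only if $\sup_t|\ovn_t|\in L^p(P)$ for some $p>1$.
\item[b)] Slow growth is equivalent to each of the following:
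\begin{align}
&P[|\ovn_t|^{1/2}]\le Ce^{-ct}\quad\text{for some $c,C$ and all $t$;}\label{exp}\\
&\textstyle\sum_xP[\ovn_{n,x}\ln\ovn_{n,x}]\in(0,\infty]\quad\text{for some $n\ge1$.}\label{crit}
\end{align}
\end{description}
\end{theorem}

\noindent{\bf Remarks 1)} The sufficiency of (\ref{crit}) appears in \cite[Theorem 3.1.1]{Yo1} for $n=1$, and in \cite{Lac} for percolation.

\noindent{\bf 2)} Voter models must be excluded. They die out a.s. (Lemma \ref{L:perc}), but $\ovn_{t,x}\in\{0,1\}$ gives $P[|\ovn_t|^{1/2}]\ge(2r_At+1)^{-d/2}$.

\noindent{\bf 3)} Without (\ref{cov}), Theorem \ref{T:loc}a) cannot be improved to $\sum_t\cR_t<\infty$. Smoothing processes other than voter models grow regularly even for $d=1$ (Section \ref{s:L2}), and there $\cR_t\ge(2r_At+1)^{-1}$ on survival.

\noindent{\bf 4)} We do not extend the finer results of \cite{BC}, such as asymptotic pure atomicity, to this setting.

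\medskip
Finally, we determine how far (\ref{range}) can be relaxed for polymers.

\begin{theorem}\label{T:long}
Consider directed polymers satisfying (\ref{A1})--(\ref{irr}), $|a|=1$ and $\sum_y|y|^\nu a_y<\infty$, where $\nu>0$.
\begin{description}
\item[a)] If $d\ge3$, or if $d\le2$ and $\nu\ge d$, the conclusions of Theorem \ref{T:gr} hold.
\item[b)] Let $d\le2$ and $\nu<d$. Let $\eta_{t,y}=e^{\beta\omega_{t,y}}/\cosh\beta$, with independent uniform signs $\omega_{t,y}$. There is a kernel $a$ as above such that $0<\beta_2=\beta_c<\infty$ and, at $\beta=\beta_c$,
\[
|\ovn_\infty|=0,\qquad \frac1t\ln|\ovn_t|\to0,\qquad\frac1t\sum_{s<t}\cR_s\to0\quad\text{a.s.}
\]
For this kernel, two independent walks meet after time $n$ with probability $O(n^{-\alpha})$ for some $\alpha>0$.
\end{description}
\end{theorem}

Part b) shows that weak disorder can fail at $\beta_2$, and at $\beta_c$, under the assumptions of \cite{JL3}. It also disproves the prediction in \cite[Remark 2.4]{JL3} that $\beta_c>\beta_2$ whenever $\alpha>0$.

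\medskip\noindent{\bf Proof of Theorem \ref{T:OBP}:} Part a) is a case of Theorem \ref{T:loc}b). Part b) follows from Theorem \ref{T:gr}b), because the sum in (\ref{crit}) is continuous in $p$.\qed

\medskip
From now on we divide $A_t$ by $|a|$, so that $|a|=1$ and $\ovn_t=N_t$. We put
\[
W_t=|N_t|,\qquad W^*=\sup_tW_t,\qquad N^*=\sup_{t,x}N_{t,x},\qquad \Sigma=\sum_xA_{1,x,0}.
\]

\section{Proofs of Theorem \ref{T:gr} and Theorem \ref{T:long}a)}
Besides (\ref{A1})--(\ref{irr}), this section uses only the following two facts, which hold in the settings of both theorems:
\begin{align}
&\textstyle\sum_y|y|^\nu a_y<\infty\text{ for some $\nu>0$, with $\nu=d$ if $d\le2$;}\label{H1}\\
&\textstyle\sum_xP[A_{1,x,0}^2]<\infty\text{ implies }P[\Sigma^2]<\infty.\label{H2}
\end{align}

\subsection{Reduction to three propositions}
Let $b(z)=\sum_ya_ya_{y+z}$, and let $b_n$ be its $n$-fold convolution, with $b_0=\delta_0$. We write $\hat f(\zeta)=\sum_xf(x)e^{i\zeta\cdot x}$, and $\int$ for the average over $\zeta\in[-\pi,\pi]^d$. Note that $\hat b=|\hat a|^2\in[0,1)$ a.e. Define
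\[
\hat A(\zeta)=\sum_xA_{1,x,0}e^{i\zeta\cdot x},\qquad \chi=\int\frac{\var\hat A}{1-\hat b}\in[0,\infty].
\]

\begin{proposition}\label{P:A}
{\bf a)} (\ref{crit}) implies (\ref{exp}). {\bf b)} If $N^*\notin L^p$ for every $p>1$, then (\ref{crit}) holds.
\end{proposition}

\begin{proposition}\label{P:B}
If $\chi>1$, then $P(W^*>u)\le Cu^{-2}P[N^*(N^*\wedge u)]$ for all $u\ge1$.
\end{proposition}

\begin{proposition}\label{P:C}
If $\chi\le1$ and the evolution is not a voter model, then $\sup_tP[W_t^{19/10}]<\infty$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{T:gr} and Theorem \ref{T:long}a):} If (\ref{crit}) holds, then so does (\ref{exp}), and the growth is slow. If it fails, then $N^*\in L^p$ for some $p\in(1,19/10)$. When $\chi>1$, integrating Proposition \ref{P:B} against $u^{p-1}du$ gives $W^*\in L^p$. When $\chi\le1$, the same follows from Proposition \ref{P:C} and Doob's inequality. In both cases the growth is regular.\qed

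\medskip
We will use the spine construction; cf. \cite{Bir}. Under $\tP$, let $(S_t)$ be a random walk from $0$ with step law $a$. Given $S$, the columns of the matrices are independent. The law of column $S_t$ of $A_t$ is tilted by the density $A_{t,S_{t-1},S_t}/a_{S_t-S_{t-1}}$, and the other columns keep their law. Summing over paths, we get
\begin{equation}\label{spine}
\tP[f:S_n=x]=P[fN_{n,x}]\quad\text{for $\cF_n$-measurable $f\ge0$.}
\end{equation}
Under $\tP$, the variables $\Xi_t=\big(S_t-S_{t-1},(A_{t,S_{t-1}+x,S_{t-1}+y})_{x,y}\big)$ are i.i.d.

\subsection{Proof of Proposition \ref{P:A}}
Part a) is the fractional moment method of \cite{CV}. Part b) adapts the argument of Junk and Lacoin \cite{JL1,JL3}.

In this proof we may take $\nu\le1$, so that $\tP[\max_{t\le n}|S_t|^\nu]\le Cn$. Put
\[
\phi_n(\theta)=\sum_xP[N_{n,x}^\theta]=\tP[N_{n,S_n}^{\theta-1}].
\]
Fix $\theta_0<1$ with $\nu\theta_0/(1-\theta_0)>d$. The inequalities of Jensen and H\"older give
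\[
\phi_n(\theta_0)\le\sum_x\tP(S_n=x)^{\theta_0}\le C\tP[(1+|S_n|)^\nu]^{\theta_0}\le Cn .
\]
By Jensen's inequality again,
\begin{equation}\label{neg}
\tP[(\ln N_{n,S_n})^-]\le C_1\ln n,\qquad n\ge2.
\end{equation}
The sum in (\ref{crit}) is therefore well defined, and equals $E_n=\tP[\ln N_{n,S_n}]$.

a) By monotone convergence, $(1-\phi_n(\theta))/(1-\theta)\to E_n$ as $\theta\uparrow1$. If $E_n>0$, then $\phi_n(\theta)<1$ for some $\theta\in(1/2,1)$. Subadditivity of $x\mapsto x^\theta$ yields $P[W_{jn}^\theta]\le\phi_{jn}(\theta)\le\phi_n(\theta)^j$. Since $P[W_t^\theta]$ is non-increasing in $t$, (\ref{exp}) follows.

b) Fix $\e>0$ with $\e(1+4d/\nu)<1/2$ and $\e C_1<1/4$. Since $N^*\notin L^{1+\e/2}$, there are $v>1$ and $m\ge1$ such that
\[
P\big(N_{t,x}\ge v\text{ for some $t\le m$ and some $x$}\big)\ge v^{-1-\e}.
\]
Let $D=\{\max_{t\le jm}W_t\ge v^j\}$. We restart $j$ times, each time from such a point $(t,x)$ with $t$ minimal. This shows that $P(D)\ge v^{-j(1+\e)}$. Doob's inequality and optional stopping then give
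\[
P(D)\le v^{-j},\qquad\tP(D)=P[W_{jm}:D]\ge v^{-j\e}.
\]
Put $n=jm\lceil v^{j\e}\rceil$, so that $\ln n\sim\e j\ln v$ as $j\to\infty$. Let $D^*\in\cF_n$ be the union of the shifts of $D$ by $(s,x)$, over $0\le s\le n-jm$ and $|x|\le n^{2/\nu}$. Under $\tP$, the shifts of $D$ by $(ijm,S_{ijm})$, $i\ge0$, are independent and have probability $\tP(D)$. Hence
\[
\tP(D^*,\ |S_n|\le n^{2/\nu})\ge1-e^{-1}-C/n .
\]
On the other hand, by (\ref{spine}),
\[
\tP(D^*,\ |S_n|\le n^{2/\nu},\ N_{n,S_n}\le v^{j/2})\le Cn^{2d/\nu}v^{j/2}P(D^*)\le Cn^{1+4d/\nu}v^{-j/2}\to0 .
\]
So $\tP(N_{n,S_n}>v^{j/2})\ge1/2$ for large $j$. With (\ref{neg}), this gives $E_n\ge\frac j4\ln v-C_1\ln n>0$ for large $j$.\qed

\subsection{Proof of Proposition \ref{P:B}}
We use the quadratic functional of P.~Carmona and Y.~Hu \cite{CH}, which also underlies \cite[Section 3]{Yo2}. For polymers, related comparisons of $W^*$ and $N^*$ are in \cite{JL1,JL2,JL3}. Here the functional is applied to a truncation of $N_t$ instead of the density $\rho_t$, so that no higher moments are needed.

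Let $A'$ be an independent copy of $A=A_1$, and let $L\ge2$. Let $\Delta$ be the matrix $A-A'$, with column $y$ replaced by zero unless that column has sum at most $L$ in both $A$ and $A'$. Put $V_L(z)=\frac12\sum_xP[\Delta_{x,0}\Delta_{x+z,0}]$. This function is symmetric and summable. For summable $\mu\ge0$ we have
\begin{equation}\label{VL}
\tfrac12\sum_yP[(\mu\Delta)_y^2]=\lan\mu,V_L*\mu\ran,\qquad\text{and}\qquad 0\le\hat V_L\uparrow\var\hat A\ \text{ as }L\uparrow\infty .
\end{equation}
Since $\chi>1$, we can fix $L$ and $m$ such that $g=\sum_{s=0}^{m-1}V_L*b_s$ satisfies $\e:=g(0)-1>0$. Define
\[
\Phi(\mu)=\e|\mu|^2-\lan\mu,g*\mu\ran .
\]
Since $g*b=g-V_L+V_L*b_m$ and $\hat V_L\hat b^m\ge0$, we have
\begin{description}
\item[1)] \quad $\Phi(\mu*a)\le\Phi(\mu)+\lan\mu,V_L*\mu\ran$.
\end{description}

Suppose that $|\mu|\le u$. The variables $\mu'_y=(\mu A)_y\wedge Lu$ are independent. Their means are $(\mu*a)_y-e_y$, where $e_y=P[((\mu A)_y-Lu)^+]$. The truncation has no effect on a column with sum at most $L$. Writing the variance as half the mean square difference of two copies, we get $\sum_y\var\mu'_y\ge\lan\mu,V_L*\mu\ran$ from (\ref{VL}). As $\e-g(0)=-1$, it follows from 1) that
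\begin{description}
\item[2)] \quad $P[\Phi(\mu')]=\Phi(\mu*a-e)-\sum_y\var\mu'_y\le\Phi(\mu)+2|g|\,u\,|e|$.
\end{description}
The events $\{(\mu A)_y>Lu\}$ are independent, and their probabilities add up to at most $1/L\le1/2$. Restricting to the case in which exactly one of them occurs, we obtain
\begin{description}
\item[3)] \quad $|e|\le2P[(\max_y(\mu A)_y-Lu)^+]$.
\end{description}

Let $\tau=n\wedge\inf\{t:W_t>u\}$ and $N'_{t,x}=N_{t,x}\wedge Lu$. For $t<\tau$ we have $N'_t=N_t$ and $\max_xN_{t,x}\le u$. Apply 2) and 3) to $\mu=N_t$ on $\{t<\tau\}$ and sum over $t$. Since $\Phi(\delta_0)=-1$, we get
\[
P[\Phi(N'_\tau)]\le4|g|\,u\,P[(N^*-Lu)^+].
\]
Also $\lan N'_\tau,g*N'_\tau\ran\le|g|\,|N'_\tau|\,(N^*\wedge Lu)\le\frac\e2|N'_\tau|^2+C(N^*\wedge Lu)^2$. Therefore
\[
P[|N'_\tau|^2]\le CP[N^*(N^*\wedge u)].
\]
On $\{\max_{t\le n}W_t>u\}$ we have $|N'_\tau|\ge u$. Letting $n\to\infty$ completes the proof.\qed

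\subsection{The second moment}\label{s:L2}
This section and the next prove Proposition \ref{P:C}. Assume that $\chi\le1$ and that the evolution is not a voter model. By Parseval's identity, $\sum_x\var A_{1,x,0}\le\chi$. Hence (\ref{H2}) shows that
\[
\kappa(z)=\sum_xP[A_{1,x,0}A_{1,x+z,0}]
\]
has finite sum $|\kappa|=P[\Sigma^2]$. The function $V=\kappa-b$ satisfies $\hat V=\var\hat A$.

Let $\Gamma\cong\zd$ be the group generated by the support of $b$. For $z,z'\in\Gamma$, put $B_t(z,z')=A_{t,S_{t-1}+z,S_t+z'}$, which is a function of $\Xi_t$. Then $W_n=\sum_z(B_1\cdots B_n)(0,z)$ under $\tP$, and
\[
k(z,z'):=\tP[B_1(z,z')]=\begin{cases}b(z'-z),&z'\ne0,\\ \kappa(z),&z'=0.\end{cases}
\]
Let $K(n)=\lan V,b_{n-1}\ran=\int\hat V\hat b^{n-1}\ge0$, so that $\sum_{n\ge1}K(n)=\chi$. Let $u(0)=1$ and $u(t)=\sum_{s<t}u(s)K(t-s)$. Induction on $t$ gives $k^t(0,\cdot)=\sum_{s\le t}u(s)b_{t-s}$. Hence
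\begin{equation}\label{L2}
P[W_t^2]=\tP[W_t]=\sum_{s\le t}u(s)\ \uparrow\ \sum_{j\ge0}\chi^j .
\end{equation}
This settles the case $\chi<1$; compare the second moment criterion of \cite{Yo1}.

If $\Sigma=1$ a.s., then $\hat V=P[|\hat A|^2]-\hat b\le1-\hat b$. Equality a.e. would give $\sum_xP[A_{1,x,0}^2]=1$, which means a voter model. So $\chi<1$ in this case. If $\Sigma$ is not constant and $d\le2$, then $\hat V$ is continuous, $\hat V(0)>0$, and $1-\hat b(\zeta)\le C|\zeta|^d$ by (\ref{H1}). This would give $\chi=\infty$. The remaining case is
\begin{equation}\label{case}
\chi=1,\qquad d\ge3,\qquad |\kappa|>1 .
\end{equation}

\subsection{Proof of Proposition \ref{P:C} for $\chi=1$}
Assume (\ref{case}). The method comes from pinning models. It combines fractional moments, coarse graining \cite{Ton} and a quadratic change of measure \cite{GLT}; see also \cite{BT,BS2}. Our version examines a column away from the spine and needs only an upper bound on the tail of an excursion.

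We have $\max_zb_n(z)=b_n(0)\le C(n+1)^{-3/2}$, by the general bound $O(n^{-d/2})$ for genuinely $d$-dimensional walks \cite[P7.6]{Spi}. Thus $G=\sum_{n\ge0}b_n$ is bounded, and it is positive on $\Gamma$. The {\it weight} of a path in $\Gamma$ is the product of $k$ over its steps.

\begin{lemma}\label{L:exc}
The kernel $k$ is irreducible. For each $w\in\Gamma\setminus\{0\}$ the following hold.
\begin{description}
\item[a)] The paths from $w$ to $z$ which avoid $w$ at positive times have total weight $G(z)/G(w)$.
\item[b)] The weights of the excursions from $w$ to $w$ define a probability $Q$. The length $T$ of an excursion is unbounded, and $Q[T\wedge n]\le C\sqrt n$.
\item[c)] For all $n$, we have $k^n(w,w)\le1$, and the $n$-step paths from $w$ which do not return to $w$ have total weight at most $C$.
\end{description}
\end{lemma}

\begin{proof}
Since $G*b=G-\delta_0$ and $\lan G,V\ran=\chi=1$, we have $\sum_zG(z)k(z,z')=G(z')$. In particular $\lan G,\kappa\ran=G(0)$. As $|\kappa|>1$, this forces $\kappa(z)>0$ for some $z\ne0$.

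The set $\Gamma\setminus\{0\}$ is connected by steps in the support of $b$. Indeed, two neighbors $e,e'$ of $0$ with $e'\ne-e$ are joined through $e+e'$, and $e,-e$ are both joined to a third neighbor. So $k$ is irreducible.

The kernel $k^*(z',z)=G(z)k(z,z')/G(z')$ is stochastic. It is recurrent, because $\sum_tk^t(0,0)\ge\sum_tu(t)=\infty$. Reversing paths now gives a), the first assertion of b), and $k^n(w,w)\le1$. The length $T$ is unbounded since $k(z,z)>0$ for all $z$.

For $x,x'\in\{0,w\}$, the $n$-step paths from $x$ to $x'$ which avoid $0$ in between have weight at most $|\kappa|b_{n-1}(0)\le Cn^{-3/2}$. Cut an excursion of the $k^*$-chain at its visits to $\{0,w\}$. The length $T'$ of each piece satisfies $Q[T'\wedge n\,|\,\text{earlier pieces}]\le C\sqrt n$, and the number of pieces has finite mean. This proves b).

For the last assertion, cut a path at its last visit to $0$, if there is one. The paths with a given starting point and length which avoid $0$ at positive times have weight at most one. By a), the total is at most $1+G(0)/G(w)$.
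\end{proof}

\noindent{\bf The choice of $w$.} There is $y$ such that $Y=\sum_zG(z)A_{1,z,y}$ is not $P$-a.s. constant. Otherwise, by (\ref{A3}), all Fourier coefficients of the integrable function $(\hat A-P[\hat A])/(1-\hat b)$ would vanish a.s., contrary to (\ref{A1}). Choose $e\ne y$ with $a_e>0$, and put $w=y-e$. Since $a_{y-z}>0$ for some $z\in\Gamma$, we have $w\in\Gamma\setminus\{0\}$. Set
\[
f=\one_{\{Y>P[Y]\}}-P(Y>P[Y]),\qquad\xi_1=\one_{\{S_1=e\}}f ,
\]
and let $\xi_t$ be the same function of $\Xi_t$. Given $S_1=e$, column $y$ is untilted and independent of the other columns. Hence $|\xi_1|\le1$, $\tP[\xi_1]=0$, and
\begin{equation}\label{xi}
\tP[\xi_1B_1(z,z')]=0\ \text{ if }z'\ne w,\qquad\sum_zG(z)\tP[\xi_1B_1(z,w)]=a_eP[fY]>0 .
\end{equation}

Under $Q_s$, let $(X_t)_{t\ge s}$ be a concatenation of independent $Q$-excursions from $w$, with lengths $T_1,T_2,\dots$. Given $X$, let the $\Xi_t$, $t>s$, be independent, with densities $B_t(X_{t-1},X_t)/k(X_{t-1},X_t)$ with respect to their law under $\tP$. By (\ref{xi}), $m_t=Q_s[\xi_t\,|\,X]$ vanishes unless $X_t=w$. Its values at the successive returns to $w$ are i.i.d. By Lemma \ref{L:exc}a), their mean is $\overline m=a_eP[fY]/G(w)>0$.

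\medskip\noindent{\bf A test which separates $Q_s$ from $\tP$.} Let $\ell=2^J$. A {\it $j$-interval} is a set $(i2^j,(i+1)2^j]$ with $i$ an integer. For $0\le s<\ell$, define
\[
U(t,t')=\sum_{j=0}^J2^{-j/2}\one_{\{t,t'\text{ lie in the same $j$-interval}\}},\qquad
\Theta_s=\sum_{\substack{t,t'\in(s,2\ell]\\t\ne t'}}U(t,t')\xi_t\xi_{t'} .
\]

\begin{lemma}\label{L:test}
With $\lambda=J^{3/4}\sqrt\ell$, we have
\[
\tP\big(\max_{s<\ell}\Theta_s\ge\lambda\big)\le CJ^{-1/2},\qquad\lim_{J\to\infty}\max_{s<\ell}Q_s(\Theta_s<\lambda)=0 .
\]
\end{lemma}

\begin{proof}
As a matrix on $(0,2\ell]$, $U$ is positive semidefinite. Its diagonal entries are at most $4$, its operator norm is at most $4\sqrt\ell$, and
\[
\sum_{t,t'}U(t,t')^2=2\ell\sum_{j,j'\le J}2^{-|j-j'|/2}\le C\ell J .
\]
Under $\tP$, $\Theta_s$ is a martingale as $s$ decreases. Doob's inequality gives the first claim.

Under $Q_s$, let $M\le2\ell$ be the number of returns to $w$ in $(s,2\ell]$. Put $m=(m_t)_{s<t\le2\ell}$ and $\cE=\lan m,Um\ran$. Expanding $\xi_t$ around $m_t$ and using $\|Um\|_2^2\le4\sqrt\ell\,\cE$, we find
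\begin{description}
\item[1)] \quad $Q_s[\Theta_s\,|\,X]\ge\cE-4M,\qquad\var(\Theta_s\,|\,X)\le C(\sqrt\ell\,\cE+\ell J)$.
\end{description}
Let $n_j$ be the number of $j$-intervals which contain one of these $M$ returns. We have $\cE=\sum_j2^{-j/2}\sum_I(\sum_{t\in I}m_t)^2$, where $I$ runs over those intervals. The Schwarz inequality over the pairs $(j,I)$ gives
\begin{description}
\item[2)] \quad $(J+1)^2\big(\sum_tm_t\big)^2\le\cE\sum_{j\le J}2^{j/2}n_j$.
\end{description}
These $n_j$ intervals lie in the $2^j$-neighborhood of the returns. Comparing lengths, we get $n_j\le2+\sum_{i\le M}(2\wedge2^{-j}T_i)$. Hence
\begin{description}
\item[3)] \quad $\sum_{j\le J}2^{j/2}n_j\le C\sqrt\ell+C\sum_{i\le M}\sqrt{T_i\wedge\ell}$.
\end{description}
With probability tending to one, uniformly in $s$, we have
\[
M\ge J^{-1/10}\sqrt\ell,\qquad\sum_tm_t\ge\overline mM/2,\qquad\sum_{i\le M}\sqrt{T_i\wedge\ell}\le J^{11/10}M .
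\]
The first bound follows from $Q(T_1+\dots+T_n>\ell)\le nQ[T\wedge\ell]/\ell\le Cn/\sqrt\ell$. The second then follows from the strong law of large numbers. The third follows from $Q[\sqrt{T\wedge\ell}]\le CJ$ and the weak $L^1$ maximal inequality for averages of i.i.d. variables.

On this event, 2) and 3) give $\cE\ge cJ^{9/10}M\ge cJ^{4/5}\sqrt\ell$. So $\cE-4M-\lambda\ge\cE/2$ for large $J$. By 1) and Chebyshev's inequality, $Q_s(\Theta_s<\lambda\,|\,X)\le CJ^{-3/5}$ on the same event.
\end{proof}

\noindent{\bf Coarse graining.} Let $q=9/10$ and $Z_n=\sum_z(B_1\cdots B_n)(w,z)$. By irreducibility, $k^j(w,0)>0$ for some $j$. Keeping only the paths which are at $0$ at time $j$, we get
\[
P[W_n^{1+q}]=\tP[W_n^q]\le C\tP[Z_{n+j}^q].
\]
It is therefore enough to bound $\tP[Z_n^q]$ uniformly in $n$.

Put $F(n)=Q(T>n)>0$. By Lemma \ref{L:exc}b), $2^{J/4}F(2^J)\to0$. Maximizing this sequence over $J\ge J_0$, we find arbitrarily large $J$ such that
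\begin{equation}\label{peak}
F(2^i\ell)\le2^{-i/4}F(\ell)\quad\text{for all }i\ge0 .
\end{equation}
We consider only such $J$. For $0\le s<\ell$, let $g'_s=J^{-1/20}$ if $\Theta_s\ge\lambda$, and $g'_s=1$ otherwise. Define $g'_{i\ell+s}$ by shifting $(\Xi_t)$ by $i\ell$, and let $g_i=\min_{0\le s<\ell}g'_{i\ell+s}$. Then $g_i$ depends only on the $\Xi_t$ with $i\ell<t\le(i+2)\ell$. By Lemma \ref{L:test}, for large $J$,
\begin{equation}\label{cost}
\tP[g_i^{-q/(1-q)}]\le1+CJ^{9/20-1/2}\le2 .
\end{equation}

Let $\sigma$ be the first time $t\ge2\ell$ with $X_t=w$, and set
\[
p_j=\max_{s<\ell}Q_s[g'_s:\lfloor\sigma/\ell\rfloor=j],\qquad j\ge2 .
\]
Lemma \ref{L:test} shows that $\sup_jp_j\to0$ as $J\to\infty$. Among $\ell$ consecutive times, at most one visit to $w$ starts an excursion longer than $\ell$. So the mean number of visits in $[0,2\ell)$ is at most $2/F(\ell)$. Decomposing at the last of them gives
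\[
p_j\le\frac2{F(\ell)}Q\big((j-2)\ell<T<(j+1)\ell\big).
\]
By (\ref{peak}), $\sum_{j\ge2+2^i}p_j\le6\cdot2^{-i/4}$. By H\"older's inequality, the sum of $p_j^q$ over $2^i\le j-2<2^{i+1}$ is at most $6\cdot2^{-i/8}$. Dominated convergence allows us to fix $J$ such that (\ref{cost}) holds and
\begin{equation}\label{pj}
\sum_{j\ge2}p_j^q\le1/4 .
\end{equation}

To a path $z_0=w,z_1,\dots,z_n$ we attach times $\sigma_r$ and labels $i_r=\lfloor\sigma_r/\ell\rfloor$ as follows. Let $\sigma_0=0$, and let $\sigma_{r+1}$ be the first $t\in[(i_r+2)\ell,n]$ with $z_t=w$, as long as one exists. This produces a sequence $I=(i_0,\dots,i_R)$. Let $Z_{n,I}$ be the contribution to $Z_n$ of the paths which produce $I$.

The factors of $g_I=\prod_{r<R}g_{i_r}$ are independent, since $i_{r+1}\ge i_r+2$. By H\"older's inequality and (\ref{cost}),
\[
\tP[Z_{n,I}^q]\le2^R\,\tP[g_IZ_{n,I}]^q .
\]
For each path, bound $g_{i_r}$ by $g'_{\sigma_r}$. The latter depends only on times in $(\sigma_r,\sigma_{r+1}]$, so the expectation factorizes over these intervals. The pieces of path after $\sigma_R$ have total weight at most $C\ell$; to see this, cut them at their last visit to $w$ and use Lemma \ref{L:exc}c). For any value of $\sigma_r$, the sum over the pieces from $\sigma_r$ to $\sigma_{r+1}$ is at most $p_{i_{r+1}-i_r}$. Summing from the last piece to the first, we get
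\[
\tP[g_IZ_{n,I}]\le C\ell\prod_{r<R}p_{i_{r+1}-i_r}.
\]
Finally, by subadditivity and (\ref{pj}),
\[
\tP[Z_n^q]\le\sum_I\tP[Z_{n,I}^q]\le(C\ell)^q\sum_{R\ge0}\Big(2\sum_jp_j^q\Big)^R\le2(C\ell)^q .
\]
This proves Proposition \ref{P:C}.\qed

\section{Proof of Theorem \ref{T:loc}}
Exponential decay does not by itself give a positive time average of $\cR_t$, since a few steps with very large losses might account for all of the decay. We avoid this difficulty by counting only the mass on sites from which there is an infinite path with entries bounded below.

\subsection{Two lemmas}
\begin{lemma}\label{L:lln}
Let $f$ be an integrable function of $(A_t)_{t\ge1}$, and let $f_x$ be its spatial shift by $x$. Then, with or without (\ref{range}),
\[
\lim_{r\downarrow0}\ \sup\Big\{P\Big[\Big|\sum_x\mu_x(f_x-P[f])\Big|\Big]\ ;\ |\mu|\le1,\ 0\le\mu\le r\Big\}=0 .
\]
\end{lemma}

\begin{proof}
If $f$ is bounded and depends on finitely many columns, the variance of the sum is at most $Cr$. Such functions are dense in $L^1$.
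\end{proof}

A {\it $\delta$-path} is a sequence $(t,x_t)$, indexed by consecutive times, along which $A_{t+1,x_t,x_{t+1}}\ge\delta$. Let $\Pi_{t,y}=\{x;\,A_{t,x,y}>0\}$ be the set of {\it parents} of $(t,y)$. The support $O_t$ of $N_t$ satisfies
\begin{equation}\label{pca}
O_0=\{0\},\qquad O_t=\{y\,;\,\Pi_{t,y}\cap O_{t-1}\ne\emptyset\}.
\end{equation}

We use the following case of a theorem of C.~Bezuidenhout and L.~Gray \cite{BG}; see \cite[Theorem 1.1]{Har} for the formulation. {\it Let the sets $\Pi_{t,y}-y$ be i.i.d. random subsets of a fixed finite box, with law $\upsilon$. If $\upsilon(\{\emptyset\})>0$ and the process (\ref{pca}) survives with positive probability, then it survives with positive probability for all laws sufficiently close to $\upsilon$.} This theorem is not needed for classical polymers, or when the non-zero entries are bounded below.

\begin{lemma}\label{L:perc}
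\begin{description}
\item[a)] If every site has a.s. exactly one parent, then $P(\text{\rm survival})=0$.
\item[b)] If $P(\text{\rm survival})>0$, then for some $\delta\in(0,1)$ an infinite $\delta$-path starts from $(0,0)$ with positive probability.
\end{description}
\end{lemma}

\begin{proof}
a) The cardinality of $O_t$ is a non-negative integer-valued martingale, so it is eventually constant. Suppose that $O_t\ne\emptyset$. Let $x$ and $e$ be the lexicographic maxima of $O_t$ and of the support of $a$. Then $x+e\in O_{t+1}$ exactly when its parent is $x$. This event is independent of the other columns, and by (\ref{irr}) its probability is a fixed number in $(0,1)$. So the cardinality changes with probability at least $c$, and its limit must be zero.

b) If $P(\Pi_{1,0}=\emptyset)>0$, apply the theorem above to the sets $\{x;\,A_{t,x,y}\ge\delta\}$ with $\delta$ small. Otherwise every site has a parent, and by a) it has at least two with positive probability. In this case we steer paths backward in time.

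Let $v$ be the mean displacement from a site to a uniformly chosen parent. Let $\Pi^{(2)}$ be the set of displacements from a site to its grandparents. Two successive uniform choices have mean displacement $2v$ and charge every point of $\Pi^{(2)}$. For a unit vector $e\in\rd$, the function $x\mapsto e\cdot x$ is non-constant on $\Pi^{(2)}$ with positive probability. This follows from (\ref{irr}), because distinct parents choose their own parents independently. By compactness,
\[
P\Big[\max_{x\in\Pi^{(2)}}e\cdot(x-2v)\Big]\ge c\quad\text{for all unit vectors $e$.}
\]
Assign to the site $(t,y)$ the position $y+tv$, and fix a target in $\rd$. Starting from any site, move repeatedly to a grandparent which goes farthest in the direction of the target. Let $Y_j$ be the Euclidean distance to the target after $j$ moves. Its increments are bounded, and their conditional mean is at most $-c/2$ when $Y_j$ is large. Hence there are $\lambda,c_1>0$ such that
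\[
P[e^{\lambda Y_j}]\le e^{\lambda Y_0-c_1j}+C .
\]
Fix an integer $n_0\ge2\lambda/c_1$. For a large integer $R$, let $D(m,i)$ be the set of sites at time $2n_0Rm$ whose position is within distance $R$ of $(iR,0,\dots,0)$. Call $(m,i)$ {\it good} if every site of $D(m+1,i-1)\cup D(m+1,i+1)$ is reached by a $\delta$-path from $D(m,i)$. Uniformly in $(m,i)$, the probability of not being good is at most $CR^de^{-\lambda R}+o(1)$ as $\delta\downarrow0$.

The range of dependence of these events does not depend on $R$ or $\delta$. Take $R$ large and then $\delta$ small. The good sites then dominate a supercritical independent oriented percolation \cite{LSS}. So, with positive probability, arbitrarily long $\delta$-paths start from the finite set $D(0,0)$. K\"onig's lemma and (\ref{A3}) finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:loc}b)}
Outside survival there is nothing to prove, so we assume that $P(\text{survival})>0$. By Lemma \ref{L:perc}a), the evolution is not a voter model. Theorem \ref{T:gr} gives $P[W_n^{1/2}]\le Ce^{-c_0n}$, and the a.s. decay follows from the Borel--Cantelli lemma.

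Take $\delta$ from Lemma \ref{L:perc}b). Let $h_{t,x}$ be the indicator that an infinite $\delta$-path starts from $(t,x)$, and let $p_0=P[h_{0,0}]>0$. Put $H_t=\sum_xN_{t,x}h_{t,x}$. Then
\[
H_{t+1}=\sum_xN_{t,x}h'_{t,x}\ge\delta H_t,\qquad\text{where }h'_{t,x}=\sum_yA_{t+1,x,y}h_{t+1,y}.
\]
Call $t$ a {\it drop} if $H_{t+1}<e^{-c_0/2}H_t$. The fields $h_{t,\cdot}$ and $h'_{t,\cdot}$ are independent of $\cF_t$, and both have mean $p_0$. By Lemma \ref{L:lln}, for each $\e>0$ there is $r>0$ such that
\begin{description}
\item[1)] \quad $P(\text{$t$ is a drop}\,|\,\cF_t)\le\e+\one_{\{\rho^*_t>r\}}$.
\end{description}

Let $T=j^2$ and $n=2j+1$, and condition on $\cF_T$ with $W_T>0$. The support of $N_T$ has at most $\Lambda=(2r_AT+1)^d$ points. Considering the most populated one, we see that $H_T\ge W_T/\Lambda$ with probability at least $p_0$. Moreover,
\[
P\big(W_{T+n}>e^{-c_0n}W_T/\Lambda\,\big|\,\cF_T\big)\le(\Lambda e^{c_0n})^{1/2}\sum_x\rho_T(x)^{1/2}P[W_n^{1/2}]\le C\Lambda e^{-c_0n/2}.
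\]
So, for large $j$, we have $0<H_{T+n}\le e^{-c_0n}H_T$ with conditional probability at least $p_0/2$. Since $H_{t+1}\ge\delta H_t$, this requires at least $c_0n/(2\ln(1/\delta))$ drops in $[T,T+n)$. The conditional mean number of drops is thus at least $2c_1n$, where $c_1=p_0c_0/(8\ln(1/\delta))$.

Use 1) with $\e=c_1$, and let $L_j$ count the $t\in[j^2,(j+1)^2)$ with $\rho^*_t>r$. For large $j$, we get
\begin{description}
\item[2)] \quad $P[L_j\,|\,\cF_{j^2}]\ge c_1(2j+1)\one_{\{W_{j^2}>0\}}$.
\end{description}
Since $0\le L_j\le2j+1$, the strong law for martingales gives $\sum_{i\le j}(L_i-P[L_i|\cF_{i^2}])=o(j^2)$ a.s. Hence, a.s. on survival, the times with $\rho^*_t>r$ have lower density at least $c_1$. At each of them $\cR_t\ge r^2$.\qed

\subsection{Proof of Theorem \ref{T:loc}a)}
On $\{W_t>0\}$ we have $P(W_\infty>0\,|\,\cF_t)\ge P(W_\infty>0)>0$. By L\'evy's zero-one law, $W_\infty>0$ a.s. on survival. Hence $|\rho_tA_{t+1}|=W_{t+1}/W_t\to1$ there.

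Fix $L$ so large that the trigonometric polynomial $\hat V_L$ in (\ref{VL}) is not identically zero. It is then positive a.e. For a probability vector $\mu$ we have $|(\mu\Delta)_y|\le L$. The independence of the columns gives
\[
\big|P[e^{i|\mu A|/L}]\big|^2=\prod_yP\Big[\cos\frac{(\mu A)_y-(\mu A')_y}L\Big]\le\exp\big(-c\lan\mu,V_L*\mu\ran\big).
\]
Take $\mu=\rho_t$. By dominated convergence for conditional expectations, the left side tends to one a.s. on survival. So $\int\hat V_L|\hat\rho_t|^2\to0$ a.s. Finally, for every $\e>0$,
\[
\cR_t=\int|\hat\rho_t|^2\le\int\one_{\{\hat V_L\le\e\}}+\frac1\e\int\hat V_L|\hat\rho_t|^2 .
\]
Let $t\to\infty$ and then $\e\downarrow0$.\qed

\section{Proof of Theorem \ref{T:long}b)}
\subsection{The construction}
Let $d\in\{1,2\}$, $\alpha\in(0,1]$ and $s=d/(2+2\alpha)\in[1/4,1)$. Define $a$ by
\[
\hat a=1-\psi^s,\qquad\psi(\zeta)=\frac1d\sum_{j=1}^d\sin^2(\zeta_j/2).
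\]
This is the law of a lazy simple random walk after a random number of steps with generating function $1-(1-z)^s$. It satisfies (\ref{irr}), has $a_0>0$, and has finite moments of all orders below $2s=d/(1+\alpha)$. We take $\alpha$ so small that $2s>\nu$.

Let $q_n$ be the $n$-fold convolution of $a$. Since $\hat a\ge0$ and $\psi(\zeta)$ is comparable to $|\zeta|^2$, Fourier inversion gives
\begin{equation}\label{qn}
cn^{-1-\alpha}\le\max_xq_n(x)=q_n(0)\le Cn^{-1-\alpha}.
\end{equation}
In this subsection, the constants do not depend on $\alpha$.

We have $\eta_{t,y}=1+\sigma\omega_{t,y}$ with $\sigma=\tanh\beta$. In the notation of Section \ref{s:L2}, $K(n)=\sigma^2q_{2n}(0)$. Since $\sum_nq_{2n}(0)\ge c/\alpha$, for small $\alpha$ there is $\sigma\in(0,1)$ with $\chi=1$. By (\ref{L2}), this value corresponds to $\beta_2$. We fix it from now on.

Now $u$ is the renewal sequence of the probability $K$. For $m\ge1$, therefore,
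\[
\sigma^2\sum_{n\le m}u(n)\le\frac{\sigma^2}{\sum_{n>m}K(n)}\le C\alpha m^\alpha .
\]
Splitting the next sum at $m,2m,4m,\dots$ and using (\ref{qn}), we obtain
\begin{equation}\label{hil}
\sigma^2\sum_{n\ge0}u(n)q_{n+m}(0)\le\frac{C_2\alpha}m .
\end{equation}
We finally require that $2\pi C_2\alpha<1$.

\subsection{A third moment estimate}
\begin{lemma}\label{L:third}
$P[(N^*)^3]\le\sum_{t,x}P[N_{t,x}^3]<\infty$.
\end{lemma}

\begin{proof}
We use an expansion in collisions, as in \cite{CSZ}. Let $S^1,S^2,S^3$ be independent walks with step law $a$, under a probability $P_S$. Since $P[\eta^2]=1+\sigma^2$ and $P[\eta^3]=1+3\sigma^2$, we have for $t\ge1$
\[
\sum_xP[N_{t,x}^3]\le4P_S\Big[\prod_{1\le n<t}\Big(1+\sigma^2\sum_{i<j}\one_{\{S^i_n=S^j_n\}}\Big):S^1_t=S^2_t=S^3_t\Big].
\]
Expand the product and sum over $t$. Each term is a set of times, each time being labelled by a pair of walks. Group the times into $m$ maximal runs with the same label. The terms with $m=0$ contribute at most $4\sum_tq_t(0)^2<\infty$.

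For $m\ge1$ there are $3\cdot2^{m-1}$ sequences of labels. Suppose that run $i$ begins $g_i\ge1$ steps after the end of run $i-1$, lasts $n_i\ge0$ steps, and goes from $x_i$ to $y_i$. Here run $0$ ends at time $0$ at $y_0=0$. Let $t$ be $g_{m+1}\ge1$ steps after the end of run $m$.

The sum over the interior of run $i$ and over $y_i$ gives $\sigma^2u(n_i)$. The walk which is absent from run $i\ge2$ takes part in run $i-1$. So the transition kernels leading to the first run, to run $i+1\le m$, and to the common endpoint $x$ are, respectively,
\begin{gather*}
q_{g_1}(x_1)^2,\qquad q_{g_{i+1}}(x_{i+1}-y_i)\,q_{g_i+n_i+g_{i+1}}(x_{i+1}-y_{i-1}),\\
q_{g_{m+1}}(x-y_m)^2\,q_{g_m+n_m+g_{m+1}}(x-y_{m-1}).
\end{gather*}
Bound each $q_{g_i+n_i+g_{i+1}}$ by its value at $0$. Sum over the positions, and then over the $n_i$ by (\ref{hil}). For each sequence of labels, the result is at most
\[
\sum_{g_1,\dots,g_{m+1}\ge1}q_{2g_1}(0)\,q_{2g_{m+1}}(0)\prod_{i=1}^m\frac{C_2\alpha}{g_i+g_{i+1}}\le(\pi C_2\alpha)^m\sum_{g\ge1}q_{2g}(0)^2 .
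\]
Here we used Hilbert's inequality: the matrix $(1/(g+g'))_{g,g'\ge1}$ has norm at most $\pi$ on $\ell^2$. Since $2\pi C_2\alpha<1$, the sum over $m$ converges.
\end{proof}

\subsection{Slow growth without exponential decay}
Suppose that the growth is regular. For $v\ge1$, let $\tau$ be the first time with $W_t>v$. On $\{\tau<\infty\}$, the vector $\mu=N_\tau/(2v)$ has $|\mu|\le1$, because $\eta\le2$. The total mass of the evolution restarted from $\mu$ is a uniformly integrable martingale. For $W^*>3v$ to occur, this martingale must increase by at least $1/2$. Apply Doob's inequality, and Lemma \ref{L:lln} with $f=W_\infty$. For some $r>0$, independent of $v$, we get
\[
P(W^*>3v)\le P(N^*>2rv)+\tfrac1{18}P(W^*>v).
\]
Multiply by $v$ and integrate over $[1,M]$. By Lemma \ref{L:third},
\[
\Big(\frac19-\frac1{18}\Big)\int_1^MvP(W^*>v)\,dv\le C\quad\text{for all }M .
\]
So $W^*\in L^2$, which contradicts (\ref{L2}) with $\chi=1$. Hence $W_\infty=0$ a.s. The growth is regular for $\beta<\beta_2$, and the phases are monotone in $\beta$ \cite{CY}. Thus $\beta_c=\beta_2$.

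By (\ref{L2}), $P[W_t^2]\le t+1$. The Paley--Zygmund inequality gives $P(W_t\ge1/2)\ge1/(4t+4)$. Changing one matrix changes $\ln W_t$ by at most $2\beta$, so Azuma's inequality gives
\[
P\big(|\ln W_t-P[\ln W_t]|>\e t\big)\le2e^{-c\e^2t}.
\]
Since $P[\ln W_t]\le0$, these two bounds imply that $P[\ln W_t]=o(t)$, and then that $t^{-1}\ln W_t\to0$ a.s.

Finally, $D_t=W_{t+1}/W_t-1$ is a martingale difference with $|D_t|\le\sigma<1$. It satisfies
\[
\ln(1+D_t)\le D_t-D_t^2/4,\qquad P[D_t^2\,|\,\cF_t]=\sigma^2\sum_y(\rho_t*a)_y^2\ge\sigma^2a_0^2\cR_t .
\]
The strong law for bounded martingale differences yields $c\sum_{n<t}\cR_n\le-\ln W_t+o(t)=o(t)$ a.s. The assertion on the meeting probability follows from (\ref{qn}).\qed

{\small
\begin{thebibliography}{99}
\bibitem{BC} E. Bates, S. Chatterjee: The endpoint distribution of directed polymers. Ann. Probab. 48 (2020).
\bibitem{BT} Q. Berger, F. L. Toninelli: On the critical point of the random walk pinning model in dimension $d=3$. Electron. J. Probab. 15 (2010).
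\bibitem{BG} C. Bezuidenhout, L. Gray: Critical attractive spin systems. Ann. Probab. 22 (1994), 1160--1194.
\bibitem{Bir} M. Birkner: A condition for weak disorder for directed polymers in random environment. Electron. Comm. Probab. 9 (2004).
\bibitem{BS1} M. Birkner, R. Sun: Annealed vs quenched critical points for a random walk pinning model. Ann. Inst. H. Poincar\'e Probab. Statist. 46 (2010).
\bibitem{BS2} M. Birkner, R. Sun: Disorder relevance for the random walk pinning model in dimension 3. Ann. Inst. H. Poincar\'e Probab. Statist. 47 (2011).
\bibitem{CSZ} F. Caravenna, R. Sun, N. Zygouras: On the moments of the $(2+1)$-dimensional directed polymer and stochastic heat equation in the critical window. Comm. Math. Phys. 372 (2019).
\bibitem{CH} P. Carmona, Y. Hu: On the partition function of a directed polymer in a Gaussian random environment. Probab. Theory Related Fields 124 (2002).
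\bibitem{CSY} F. Comets, T. Shiga, N. Yoshida: Directed polymers in a random environment: path localization and strong disorder. Bernoulli 9 (2003).
\bibitem{CV} F. Comets, V. Vargas: Majorizing multiplicative cascades for directed polymers in random media. ALEA 2 (2006).
\bibitem{CY} F. Comets, N. Yoshida: Directed polymers in random environment are diffusive at weak disorder. Ann. Probab. 34 (2006).
\bibitem{GLT} G. Giacomin, H. Lacoin, F. L. Toninelli: Marginal relevance of disorder for pinning models. Comm. Pure Appl. Math. 63 (2010).
\bibitem{Har} I. Hartarsky: Bootstrap percolation, probabilistic cellular automata and sharpness. arXiv:2112.01778.
\bibitem{Jun} S. Junk: New characterization of the weak disorder phase of directed polymers in bounded random environments. Comm. Math. Phys. 389 (2022).
\bibitem{JL1} S. Junk, H. Lacoin: Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.
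\bibitem{JL2} S. Junk, H. Lacoin: The tail distribution of the partition function for directed polymers in the weak disorder phase. arXiv:2405.04335.
\bibitem{JL3} S. Junk, H. Lacoin: Coincidence of critical points for directed polymers for general environments and random walks. arXiv:2502.04113.
\bibitem{Lac} H. Lacoin: Existence of an intermediate phase for oriented percolation. arXiv:1201.4552.
\bibitem{LSS} T. M. Liggett, R. H. Schonmann, A. M. Stacey: Domination by product measures. Ann. Probab. 25 (1997).
\bibitem{Spi} F. Spitzer: {\it Principles of Random Walk}, 2nd ed. Springer (1976).
\bibitem{Ton} F. L. Toninelli: Coarse graining, fractional moments and the critical slope of random copolymers. Electron. J. Probab. 14 (2009).
\bibitem{Yo1} N. Yoshida: Phase transitions for the growth rate of linear stochastic evolutions. arXiv:0805.2652.
\bibitem{Yo2} N. Yoshida: Localization for linear stochastic evolutions. arXiv:0810.4218.
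\end{thebibliography}}
\end{document}
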